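\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem*{remarks}{Remarks}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\face}{\widetilde{\mathfrak{S}}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}

\title{A short derivation of the law of market weights\\ in volatility-stabilized markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pal [\textit{Ann. Appl. Probab.} \textbf{21} (2011) 1180--1213] expressed the exit law of independent Bessel-square processes from the unit simplex as a mixture of Dirichlet laws, and deduced the law of the market weights in volatility-stabilized markets. We give a short proof of his formula. When the generator is applied to the mixture, the series telescopes, and Dynkin's formula and Chebyshev's inequality finish the argument. No transition density, Green function or orthogonal expansion is needed, and any nonnegative dimensions, not all zero, are allowed. The same telescoping gives the Wright--Fisher transition function of the weights and their independence of the total capitalization.
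\end{abstract}

\section{Introduction}\label{intro}

The volatility-stabilized market (VSM) models of Fernholz and Karatzas \cite{FK} describe $n\ge2$ stocks whose growth rates and volatilities increase as their shares of the market decrease. We use the version studied by Pal \cite{Pal}, which has one parameter for each stock. Throughout the article,
\[
\delta=(\delta_1,\ldots,\delta_n),\qquad \delta_i\ge0,\qquad d=\delta_1+\cdots+\delta_n>0.
\]

\begin{defn}
A VSM process with parameter $\delta$ is a weak solution, with nonnegative coordinates and initial value $x\neq0$, of
\begin{equation}\label{vsm}
\dd X_i=\frac{\delta_i}{2}\,S\,\dd t+\sqrt{X_iS}\,\dd W_i,\qquad S=X_1+\cdots+X_n,
\end{equation}
where $W$ is an $n$-dimensional Brownian motion. Its \emph{market weights} are $\mu_i=X_i/S$.
\end{defn}

The main theorem of \cite{Pal} gives the law of $\mu$ when $S$ first reaches a prescribed level or, equivalently, the law of a vector of independent Bessel-square (BESQ) processes when it leaves the unit simplex. Our purpose is to prove this theorem by a direct and elementary argument. The propositions below are numbered as in \cite{Pal}.

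Write $S_z=z_1+\cdots+z_n$ for the sum of the coordinates of a vector $z$, and $D_\alpha$ for the Dirichlet law with parameter $\alpha$. For $m=0,1,2,\ldots$ put
\begin{equation}\label{Bm}
c_m=\frac{\Gamma(2m+d)}{m!\,\Gamma(m+d)},\qquad
B_m(z,\dd y)=\sum_{k\ge0:\,S_k=m}\binom{m}{k_1\cdots k_n}\prod_{i=1}^n z_i^{k_i}\,D_{k+\delta}(\dd y).
\end{equation}
For $z$ with nonnegative coordinates and $S_z<1$, define the measure
\begin{equation}\label{Phi}
\Phi(z,\dd y)=(1-S_z)\sum_{m=0}^\infty c_m\,(1+S_z)^{-2m-d}\,B_m(z,\dd y).
\end{equation}

\begin{prop}\label{market}
Let $X$ be a VSM process with $d\ge1$ and $0<S_x<a$. Then $\varsigma_a=\inf\{t:S(t)=a\}$ is almost surely finite, and $\mu(\varsigma_a)$ has law $\Phi(x/a,\cdot)$.
\end{prop}

A change of time reduces this to the following statement.

\begin{prop}\label{exit}
Let $Z_1,\ldots,Z_n$ be independent BESQ processes of dimensions $2\delta_1,\ldots,2\delta_n$, started from a point $z$ with $S_z<1$. The first time $\sigma_1$ at which their sum equals $1$ is almost surely finite, and $Z(\sigma_1)$ has law $\Phi(z,\cdot)$.
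\end{prop}

The method also yields the two companion results about fixed times.

\begin{prop}\label{wf}
The market weights of a VSM process form a Wright--Fisher diffusion with mutation parameter $\delta$, independent of the process $S$. The law $D_\delta$ is reversible for this diffusion and is its only invariant probability law.
\end{prop}

\begin{prop}\label{trans}
The transition function of the market weights is
\begin{equation}\label{Pt}
P_t(\xi,\dd y)=\sum_{m=0}^\infty q_m(t)\,B_m(\xi,\dd y),\qquad t>0,
\end{equation}
where $q_m(t)$ are the probabilities of the death process in Section~\ref{death}. If $d\ge1$ and $\gamma=(d-1)/2$, the functions $b_m=q_m/c_m$ satisfy, for all $\rho>0$,
\begin{equation}\label{laplace}
\int_0^\infty b_m(t)\,t^{-3/2}e^{-\gamma^2t/2-\rho^2/(2t)}\,\dd t
=\frac{\sqrt{2\pi}}{\rho}\,e^{-(m+\gamma)\rho}\,\frac{1-e^{-\rho}}{(1+e^{-\rho})^{2m+d}}.
\end{equation}
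\end{prop}

\begin{remarks}
(i) When every $\delta_i$ is positive, replacing each $D_{k+\delta}$ by its density \eqref{dirden} turns \eqref{Phi} and \eqref{Pt} into the density formulas of \cite{Pal}. These are proved there for $\delta_i>0$ and $d>1$, with $n\ge3$ in Proposition~\ref{exit}. Two small corrections are understood. The normalizing constant in equation (6) of \cite{Pal} is inverted, and the case $S_x=a$, in which $\varsigma_a=0$ and there is no density, must be excluded.

(ii) Pal proves Proposition~\ref{exit} by constructing a Kelvin transform for the BESQ generator, integrating the transition density to get the potential kernel, and combining the two into the Green function of the simplex. He then applies a Green identity, and identifies the boundary values by a moment argument.

A second route goes through population genetics. One first proves the independence in Proposition~\ref{wf}. One then needs the expansion \eqref{Pt}, which is due to Griffiths \cite{G79,G80} and Tavar\'e \cite{Tav}; see Ethier and Griffiths \cite{EG} for a proof by duality. Finally, one averages $q_m(t)$ over the inverse Gaussian law of $\varsigma_a$. This averaging, and its relation to the Poisson kernel for Jacobi polynomials, is treated by Griffiths and Span\`o \cite{GS}; see Judd and Span\`o \cite{JS} for general random clocks. When all $\delta_i\ge1/2$, the exit law can also be approached through the Poisson kernel of the Dunkl Laplacian for the group $\mathbb{Z}_2^n$; see \cite{DX,GLR}. Our proof of Propositions~\ref{market} and~\ref{exit} needs none of these ingredients, and it does not require any series to be summed.

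(iii) The plan of checking that a kernel is harmonic and is an approximate identity is the classical one for the Poisson integral \cite[Chapter~1]{ABR}. On $\{S_z=1\}$, the kernels $B_m$ are the Bernstein--Durrmeyer operators with Jacobi weights; see Berens and Xu \cite{BX}, Berens, Schmid and Xu \cite{BSX} and Ditzian \cite{Dit}. Lemma~\ref{durr} below, which we prove in full, is a homogeneous form of known properties of these operators. Its first part is also a form of the duality between the Wright--Fisher diffusion and a death process \cite[Section~2]{GS}. What we add is the observation that the radial factors in \eqref{Phi} obey a matching recursion (Lemma~\ref{radial}), so that the series telescopes.
\end{remarks}

The rest of this section fixes notation and recalls the processes involved. Section~\ref{stop} contains the whole proof of the main theorem, that is, of Propositions~\ref{market} and~\ref{exit}. Propositions~\ref{wf} and~\ref{trans} are proved in Sections~\ref{fixed} and~\ref{coeff}.

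\subsection{Notation}\label{notation}

Let $\face=\{y\in[0,\infty)^n:S_y=1\}$ be the oblique face of the unit simplex, and let $\|\cdot\|$ be the supremum norm on $\face$. We write $e_i$ for the coordinate vectors, $z^k=\prod_i z_i^{k_i}$ with $0^0=1$, and $\binom mk$ for the multinomial coefficient.

For $\alpha\in[0,\infty)^n\setminus\{0\}$, the law $D_\alpha$ on $\face$ is that of $G/S_G$, where the $G_i$ are independent standard gamma variables with shapes $\alpha_i$, and $G_i=0$ if $\alpha_i=0$. If all $\alpha_i>0$, its density with respect to $\dd y_1\cdots\dd y_{n-1}$ is
\begin{equation}\label{dirden}
\operatorname{Dir}(y;\alpha)=\frac{\Gamma(S_\alpha)}{\prod_i\Gamma(\alpha_i)}\prod_{i=1}^n y_i^{\alpha_i-1}.
\end{equation}
In general, the same formula holds for the coordinates with $\alpha_i>0$, and the other coordinates vanish. Under $D_\alpha$, the coordinate $y_i$ has mean $\alpha_i/S_\alpha$ and variance at most $1/(4S_\alpha)$. Moreover,
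\begin{equation}\label{bias}
\alpha_i\,D_{\alpha+e_i}(\dd y)=S_\alpha\,y_i\,D_\alpha(\dd y).
\end{equation}
Indeed, both sides are zero if $\alpha_i=0$, and otherwise the densities agree.

For a continuous function $f$ on $\face$, we put $D_\alpha f=\int f\,\dd D_\alpha$ and $B_mf(z)=\int f(y)B_m(z,\dd y)$, with $B_{-1}f=0$. Thus $B_mf$ is a homogeneous polynomial of degree $m$. By the multinomial theorem,
\begin{equation}\label{mass}
B_m1(z)=S_z^m,\qquad |B_mf(z)|\le\|f\|\,S_z^m,\qquad z\in[0,\infty)^n.
\end{equation}
Finally, set
\[
\LL=\sum_{i=1}^n\bigl(z_i\,\partial_i^2+\delta_i\,\partial_i\bigr),\qquad \kappa_m=m(m+d-1),\qquad \gamma=\frac{d-1}{2}.
\]

\subsection{The processes involved}

\subsubsection{Bessel-square processes}
The vector $Z$ in Proposition~\ref{exit} is a continuous process in $[0,\infty)^n$ such that
\begin{equation}\label{besq}
Z_i(t)-2\delta_it\ \text{ is a local martingale},\qquad
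\dd\langle Z_i,Z_j\rangle=4\,1\{i=j\}\,Z_i\,\dd t.
\end{equation}
These properties characterize its law \cite[Chapter~XI]{RY}, and they are all that we use. In particular, the generator is $2\LL$.

Let $\zeta=\sum_iZ_i$, and for $r\ge S_z$ let $\sigma_r=\inf\{t:\zeta(t)=r\}$. Stopping the local martingale $\zeta(t)-2d\,t$ gives $2d\,E_z(t\wedge\sigma_r)\le r$, so that $E_z\sigma_r\le r/(2d)$. It\^o's formula therefore yields Dynkin's formula
\begin{equation}\label{dynkin}
E_z\,v(Z(\sigma_r))-v(z)=2E_z\int_0^{\sigma_r}\LL v(Z(t))\,\dd t
\end{equation}
for every $v$ that is smooth in a neighborhood of $[0,\infty)^n$. Since $\zeta$ is a nondegenerate diffusion near $1$, it exceeds $1$ immediately after $\sigma_1$. Hence $\sigma_1$ is also the exit time of $Z$ from the closed unit simplex.

\subsubsection{The total capitalization}
Summing \eqref{vsm} over $i$ gives $\dd S=\frac d2S\,\dd t+S\,\dd\beta$, where $\beta=\sum_i\int\sqrt{\mu_i}\,\dd W_i$ is a Brownian motion by L\'evy's theorem. Thus, as observed in \cite{FK},
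\begin{equation}\label{gbm}
S(t)=S_x\exp\bigl(\gamma t+\beta(t)\bigr).
\end{equation}
The computation is valid up to the first zero of $S$, and it shows that there is no such zero.

\subsubsection{Wright--Fisher diffusions}
A Wright--Fisher diffusion with mutation parameter $\delta$ is a continuous adapted process $J$ in $\face$ such that
\begin{equation}\label{wfdef}
J_i(t)-\frac12\int_0^t\bigl(\delta_i-d\,J_i(\tau)\bigr)\dd\tau\ \text{ is a martingale},\qquad
\dd\langle J_i,J_j\rangle=J_i\bigl(1\{i=j\}-J_j\bigr)\dd t.
\end{equation}
Uniqueness in law is well known, and also follows from Lemma~\ref{key}. The generator is
\[
\A=\frac12\sum_{i,j=1}^n\xi_i\bigl(1\{i=j\}-\xi_j\bigr)\partial_i\partial_j+\frac12\sum_{i=1}^n(\delta_i-d\,\xi_i)\,\partial_i.
\]

\subsubsection{A pure death process}\label{death}
This process is needed only for the results at fixed times. It starts from infinity and moves from $m$ to $m-1$ at rate $\lambda_m=\kappa_m/2$. Explicitly, let $\eta_1,\eta_2,\ldots$ be independent exponential variables with rates $\lambda_1,\lambda_2,\ldots$, and for $m\ge0$ put
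\[
T_m=\sum_{j>m}\eta_j,\qquad Q_m(t)=P(T_m\le t),\qquad q_m=Q_m-Q_{m-1},
\]
where $Q_{-1}=0$. Since $\sum_{j\ge1}1/\lambda_j<\infty$, the times $T_m$ are almost surely finite and decrease to zero. Hence $(q_m(t))_{m\ge0}$ is a probability distribution for each $t>0$, while $q_m(0)=0$ for all $m$. Conditioning on $\eta_{m+1}$ gives
\[
Q_m(t)=\int_0^t\lambda_{m+1}e^{-\lambda_{m+1}(t-\tau)}Q_{m+1}(\tau)\,\dd\tau.
\]
So all the $Q_m$ are continuous, hence continuously differentiable, on $[0,\infty)$, and
\begin{equation}\label{forward}
Q_m'=\lambda_{m+1}q_{m+1},\qquad q_m'=\lambda_{m+1}q_{m+1}-\lambda_mq_m,\qquad m\ge0.
\end{equation}

\section{The market weights at stopping times}\label{stop}

Each term of \eqref{Phi} is the product of $B_m$ and the radial factor $g_m(S_z)$, where
\[
g_m(s)=c_m\,(1-s)(1+s)^{-2m-d}.
\]
The operator $\LL$ lowers the index of the first factor and raises that of the second, and the constants match.

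\subsection{Two recursions}

\begin{lemma}\label{durr}
Let $f$ be continuous on $\face$. Then
\begin{enumerate}
\item[\textup{(a)}] $\LL B_mf=\kappa_mB_{m-1}f$ for all $m\ge0$;
\item[\textup{(b)}] $\|B_mf-f\|\to0$ as $m\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Both sides vanish for $m=0$. For $m\ge1$ and $S_k=m-1$, the coefficient of $z^k$ in $\LL B_mf$ is
\[
\sum_{i=1}^n\binom{m}{k+e_i}(k_i+1)(k_i+\delta_i)\,D_{k+\delta+e_i}f
=m\binom{m-1}{k}\sum_{i=1}^n(k_i+\delta_i)\,D_{k+\delta+e_i}f.
\]
By \eqref{bias} and $\sum_iy_i=1$, the last sum equals $(m-1+d)\,D_{k+\delta}f$.

(b) For $\xi\in\face$ we have $B_mf(\xi)=Ef(Y)$, where $K$ is multinomial with parameters $(m,\xi)$ and, given $K$, the vector $Y$ has law $D_{K+\delta}$. Conditioning on $K$ shows that
\[
|EY_i-\xi_i|=\frac{|\delta_i-d\,\xi_i|}{m+d}\le\frac dm,\qquad
\operatorname{Var}Y_i\le\frac1{4(m+d)}+\frac{\operatorname{Var}K_i}{(m+d)^2}\le\frac1{2m}.
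\]
These bounds do not depend on $\xi$. Now use Chebyshev's inequality and the uniform continuity of~$f$.
\end{proof}

\begin{lemma}\label{radial}
If $p$ is a homogeneous polynomial of degree $m$, then
\[
\LL\bigl[g_m(S_z)\,p\bigr]=g_m(S_z)\,\LL p-\kappa_{m+1}\,g_{m+1}(S_z)\,p.
\]
\end{lemma}

\begin{proof}
Put $s=S_z$ and $\ell=2m+d$. The product rule and Euler's identity $\sum_iz_i\partial_ip=mp$ give
\[
\LL[h(s)p]=h(s)\,\LL p+\bigl(sh''(s)+\ell h'(s)\bigr)p
\]
for any smooth $h$. For $h(s)=(1-s)(1+s)^{-\ell}$ we find
\[
h'=-\frac{\ell+1-(\ell-1)s}{(1+s)^{\ell+1}},\qquad
h''=\ell\,\frac{\ell+3-(\ell-1)s}{(1+s)^{\ell+2}},\qquad
sh''+\ell h'=-\frac{\ell(\ell+1)(1-s)}{(1+s)^{\ell+2}}.
\]
Multiply by $c_m$ and use $\ell(\ell+1)c_m=(m+1)(m+d)c_{m+1}=\kappa_{m+1}c_{m+1}$.
\end{proof}

\subsection{The exit law of BESQ processes}

\begin{proof}[Proof of Proposition~\ref{exit}]
Fix a continuous function $f$ on $\face$, and let
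\[
u_N(z)=\sum_{m=0}^Ng_m(S_z)\,B_mf(z).
\]
By Lemmas~\ref{durr}(a) and~\ref{radial},
\begin{equation}\label{telescope}
\LL u_N=\sum_{m=0}^N\bigl(\kappa_m\,g_m\,B_{m-1}f-\kappa_{m+1}\,g_{m+1}\,B_mf\bigr)=-\kappa_{N+1}\,g_{N+1}\,B_Nf.
\end{equation}

\emph{Step 1: The mean value property.}
Let $0<r<1$ and $\chi=r/(1+r)^2$. Since $s/(1+s)^2$ increases on $[0,1]$, it follows from \eqref{mass} that, on $\{S_z\le r\}$,
\[
|g_m\,B_mf|\le\|f\|\,c_m\chi^m,\qquad |\LL u_N|\le\|f\|\,\kappa_{N+1}c_{N+1}\chi^N.
\]
Here $\chi<1/4$ and $c_{m+1}/c_m\to4$. Hence, uniformly on this set, $u_N$ converges to $u(z):=\int f(y)\,\Phi(z,\dd y)$ and $\LL u_N$ converges to zero. Apply \eqref{dynkin} to $u_N$ and let $N\to\infty$. As $E_z\sigma_r<\infty$, we obtain
\begin{equation}\label{mean}
u(z)=E_z\,u(Z(\sigma_r)),\qquad S_z\le r<1.
\end{equation}

\emph{Step 2: The boundary values.}
Put $w_m(r)=r^mg_m(r)\ge0$. For $f=1$ and $z=0$, identity \eqref{mean} reads $1=\sum_mw_m(r)$. For general $f$, homogeneity gives $u(r\xi)=\sum_mw_m(r)B_mf(\xi)$, and so
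\[
\sup_{\xi\in\face}|u(r\xi)-f(\xi)|\le\sum_{m=0}^\infty w_m(r)\,\|B_mf-f\|.
\]
As $r\uparrow1$, each $w_m(r)$ tends to zero, because of its factor $1-r$. The weights sum to one, so the right-hand side tends to zero by Lemma~\ref{durr}(b). Also, by continuity of the paths, $\sigma_r\uparrow\sigma_1<\infty$ and $Z(\sigma_r)/r\to Z(\sigma_1)$. Letting $r\uparrow1$ in \eqref{mean}, we conclude by bounded convergence that $u(z)=E_zf(Z(\sigma_1))$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{market}]
We use the time change of Fernholz and Karatzas \cite{FK}. Since $\gamma\ge0$, formula \eqref{gbm} shows that $\Lambda(t)=(4a)^{-1}\int_0^tS(\tau)\,\dd\tau$ increases strictly to infinity. By \eqref{vsm}, the process $Z=a^{-1}X\circ\Lambda^{-1}$ satisfies \eqref{besq} and starts from $x/a$. Thus $\varsigma_a=\Lambda^{-1}(\sigma_1)$ is finite, and $\mu(\varsigma_a)=Z(\sigma_1)$ has law $\Phi(x/a,\cdot)$.
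\end{proof}

\section{The market weights as a Wright--Fisher diffusion}\label{fixed}

At fixed times, the probabilities $q_m$ take the place of the radial factors, and \eqref{forward} takes the place of Lemma~\ref{radial}. We carry an auxiliary martingale through the computation, since it will give the independence of $\mu$ and $S$.

\begin{lemma}\label{key}
Let $J$ satisfy \eqref{wfdef} in a filtration $(\F_t)$. Let $M$ be a continuous complex martingale, bounded on bounded time intervals, with $\langle M,J_i\rangle=0$ for all $i$. Define $P_t$ by \eqref{Pt}. Then, for continuous $f$, $t_0\ge0$ and $t>0$,
\[
E\bigl[M(t_0+t)\,f(J(t_0+t))\mid\F_{t_0}\bigr]=M(t_0)\,P_tf(J(t_0)).
\]
\end{lemma}

\begin{proof}
By shifting time we may take $t_0=0$. If $p$ is a homogeneous polynomial of degree $m$, Euler's identity gives $2\A p=\LL p-m(m-1)p-d\,mp=\LL p-\kappa_mp$. Hence, by Lemma~\ref{durr}(a),
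\[
\A B_mf=\lambda_m\,(B_{m-1}f-B_mf).
\]
Let $v_N(t,\xi)=\sum_{m=0}^Nq_m(t)B_mf(\xi)$. Then $v_N(0,\cdot)=0$ and, by \eqref{forward},
\[
(\partial_t-\A)v_N=\sum_{m=0}^N\bigl(\lambda_{m+1}q_{m+1}B_mf-\lambda_mq_mB_{m-1}f\bigr)=Q_N'\,B_Nf.
\]
Apply It\^o's formula to $M(\tau)\,v_N(t-\tau,J(\tau))$ for $0\le\tau\le t$. The two factors have zero covariation, and the local martingale part is bounded because all the other terms are. Therefore
\[
M(0)\,v_N(t,J(0))=E\biggl[\int_0^tM(t-\tau)\,B_Nf(J(t-\tau))\,Q_N'(\tau)\,\dd\tau\biggm|\F_0\biggr].
\]
Let $N\to\infty$. The left-hand side tends to $M(0)P_tf(J(0))$. On the right, $Q_N'$ is the density of $T_N$, we have $T_N\downarrow0$, and $B_Nf\to f$ uniformly on $\face$. Since the paths are continuous, the integral converges boundedly to $M(t)f(J(t))$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{wf}]
We have $\dd\langle S\rangle=S^2\,\dd t$ and $\dd\langle X_i,S\rangle=X_iS\,\dd t$. So the second-order terms in It\^o's formula for $X_i/S$ cancel, leaving
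\[
\dd\mu_i=\tfrac12(\delta_i-d\,\mu_i)\,\dd t+\sqrt{\mu_i}\,\dd W_i-\mu_i\,\dd\beta.
\]
As $\dd\langle W_i,\beta\rangle=\sqrt{\mu_i}\,\dd t$, the process $\mu$ satisfies \eqref{wfdef}, and $\langle\mu_i,\beta\rangle=0$. Lemma~\ref{key} with $M=1$ shows that every process satisfying \eqref{wfdef}, and $\mu$ in particular, is Markov with transition function $P_t$.

Next take $M(t)=\exp(\mathrm{i}\omega\beta(t)+\omega^2t/2)$ with $\omega$ real. The lemma then says that, given $\F_{t_0}$, the variables $\beta(t_0+t)-\beta(t_0)$ and $\mu(t_0+t)$ are independent, with laws $N(0,t)$ and $P_t(\mu(t_0),\cdot)$. Thus $(\beta,\mu)$ is a Markov process with a product transition function and a deterministic initial value. It follows that $\beta$ and $\mu$ are independent, and by \eqref{gbm} so are $S$ and $\mu$.

Iterating \eqref{bias} gives $\xi^kD_\delta(\dd\xi)=C_kD_{k+\delta}(\dd\xi)$ for constants $C_k\ge0$. Hence the measure
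\[
D_\delta(\dd\xi)\,B_m(\xi,\dd y)=\sum_{S_k=m}\binom mk C_k\,D_{k+\delta}(\dd\xi)\,D_{k+\delta}(\dd y)
\]
is symmetric in $\xi$ and $y$, and $D_\delta$ is reversible for $P_t$. Finally, $B_0(\xi,\cdot)=D_\delta$ and $q_0(t)\to1$ as $t\to\infty$. So $P_t(\xi,\cdot)\to D_\delta$ in total variation, uniformly in $\xi$, and there is no other invariant probability law.
\end{proof}

\section{The coefficients of the transition function}\label{coeff}

\begin{proof}[Proof of Proposition~\ref{trans}]
Formula \eqref{Pt} was established in the last section, and it remains to prove \eqref{laplace} for $d\ge1$. The functions $q_m$ depend on the model only through $d$, so we are free to choose a convenient market. Fix $\rho>0$ and $\xi=(\xi_1,\xi_2)$ with nonnegative coordinates summing to one, and take
\[
n=2,\qquad \delta=(0,d),\qquad x=e^{-\rho}\xi,\qquad a=1.
\]
Such a VSM process exists, since the coefficients of \eqref{vsm} are continuous with linear growth and, where $X_i=0$, the $i$th coordinate has no noise and a nonnegative drift.

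The law $D_{k+\delta}$ gives the set $\{y_1=0\}$ mass one if $k_1=0$, and mass zero otherwise. Hence $B_m(z,\{y_1=0\})=z_2^m$. We now compute $P(\mu_1(\varsigma_1)=0)$ twice: from \eqref{Pt} and the independence of $\mu$ and $\varsigma_1$, and from Proposition~\ref{market}. This gives
\[
\sum_{m=0}^\infty E\bigl[q_m(\varsigma_1)\bigr]\,\xi_2^m=\sum_{m=0}^\infty e^{-m\rho}g_m(e^{-\rho})\,\xi_2^m,\qquad 0\le\xi_2\le1.
\]
By \eqref{gbm}, $\varsigma_1$ is the time at which $\gamma t+\beta(t)$ first reaches $\rho$. Its law does not depend on $\xi$, and has the inverse Gaussian density \cite[Section~3.5.C]{KS} that appears in the integral below. Comparing coefficients of $\xi_2^m$, we obtain
\[
\int_0^\infty q_m(t)\,\frac{\rho}{\sqrt{2\pi t^3}}\exp\biggl(-\frac{(\rho-\gamma t)^2}{2t}\biggr)\dd t
=c_m\,e^{-m\rho}\,\frac{1-e^{-\rho}}{(1+e^{-\rho})^{2m+d}}.
\]
Expanding the square and dividing by $c_m\rho\,e^{\gamma\rho}/\sqrt{2\pi}$ gives \eqref{laplace}.
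\end{proof}

\begin{thebibliography}{99}

\bibitem{ABR} Axler, S., Bourdon, P. and Ramey, W. (2001). \textit{Harmonic Function Theory}, 2nd ed. Springer, New York.

\bibitem{BSX} Berens, H., Schmid, H. J. and Xu, Y. (1992). Bernstein--Durrmeyer polynomials on a simplex. \textit{J. Approx. Theory} \textbf{68} 247--261.

\bibitem{BX} Berens, H. and Xu, Y. (1991). On Bernstein--Durrmeyer polynomials with Jacobi weights. In \textit{Approximation Theory and Functional Analysis} 25--46. Academic Press, Boston.

\bibitem{Dit} Ditzian, Z. (1995). Multidimensional Jacobi-type Bernstein--Durrmeyer operators. \textit{Acta Sci. Math. (Szeged)} \textbf{60} 225--243.

\bibitem{DX} Dunkl, C. F. and Xu, Y. (2001). \textit{Orthogonal Polynomials of Several Variables}. Cambridge Univ. Press, Cambridge.

\bibitem{EG} Ethier, S. N. and Griffiths, R. C. (1993). The transition function of a Fleming--Viot process. \textit{Ann. Probab.} \textbf{21} 1571--1590.

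\bibitem{FK} Fernholz, R. and Karatzas, I. (2005). Relative arbitrage in volatility-stabilized markets. \textit{Ann. Finance} \textbf{1} 149--177.

\bibitem{GLR} Graczyk, P., Luks, T. and R\"osler, M. (2016). On the Green function and Poisson integrals of the Dunkl Laplacian. arXiv:1607.08746.

\bibitem{G79} Griffiths, R. C. (1979). A transition density expansion for a multi-allele diffusion model. \textit{Adv. in Appl. Probab.} \textbf{11} 310--325.

\bibitem{G80} Griffiths, R. C. (1980). Lines of descent in the diffusion approximation of neutral Wright--Fisher models. \textit{Theoret. Population Biol.} \textbf{17} 37--50.

\bibitem{GS} Griffiths, R. C. and Span\`o, D. (2010). Diffusion processes and coalescent trees. In \textit{Probability and Mathematical Genetics}. Cambridge Univ. Press, Cambridge. arXiv:1003.4650.

\bibitem{JS} Judd, N. A. and Span\`o, D. (2026). Subordinated Wright--Fisher priors. arXiv:2604.11363.

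\bibitem{KS} Karatzas, I. and Shreve, S. E. (1991). \textit{Brownian Motion and Stochastic Calculus}, 2nd ed. Springer, New York.

\bibitem{Pal} Pal, S. (2011). Analysis of market weights under volatility-stabilized market models. \textit{Ann. Appl. Probab.} \textbf{21} 1180--1213. arXiv:0904.0656.

\bibitem{RY} Revuz, D. and Yor, M. (1999). \textit{Continuous Martingales and Brownian Motion}, 3rd ed. Springer, Berlin.

\bibitem{Tav} Tavar\'e, S. (1984). Line-of-descent and genealogical processes, and their applications in population genetics models. \textit{Theoret. Population Biol.} \textbf{26} 119--164.

\end{thebibliography}

\end{document}
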